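\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf An Elementary Proof of the Tits Alternative\\
for $CAT(0)$ Square Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-14mm}

\noindent
{\small {\bf Abstract.}
We give a short proof that if a group acts properly and cocompactly on a
$CAT(0)$ square complex, then each of its subgroups is virtually free abelian
or has a free subgroup of rank two. X. Xie proved this for complexes without
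fake planes, and M. Sageev and D. Wise proved it in general. Our proof uses
only the basic properties of halfspaces, the Ping-Pong Lemma, the fixed point
theorem for bounded orbits, and the Ramsey number $R(3,3)=6$.}

\section{Introduction}

This paper concerns the subgroups of a group acting on a $CAT(0)$ square
complex, that is, on a simply connected $2$-complex built from unit edges and
unit Euclidean squares whose vertex links have girth at least four. All actions
are by cellular isometries. The question is whether a subgroup with no free
subgroup of rank two has to be virtually abelian.

W. Ballmann and J. \'Swi\c{a}tkowski (\cite{BSw}) treated foldable cubical
complexes. X. Xie (\cite{X}), working in the Tits boundary, treated square
complexes that contain no \emph{fake plane} (a plane made of five quarter planes
around one vertex). M. Sageev and D. Wise (\cite{SW}) settled the question for
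all finite-dimensional $CAT(0)$ cube complexes. Their argument is brief, but it
rests on the algebraic torus theorem of M. Dunwoody and E. Swenson (\cite{DS}).
A second route combines the flipping lemma and the structure theory of
P.-E. Caprace and M. Sageev (\cite{CS}) with Caprace's description of
stabilizers of points in the Roller boundary (\cite{C}); see also \cite{F}.
A. Genevois (\cite{G}) outlines a streamlined form of it. One finds an invariant
convex subgraph of the Roller compactification in which all hyperplanes can be
flipped, extracts from it a free subgroup or a finite orbit at infinity, and then
analyzes the stabilizer of a point at infinity.

Our purpose is to give a direct proof of the following statement. It is the main
theorem of \cite{X} with the hypothesis on fake planes removed.

\begin{Th}\label{main}
Suppose $G$ acts properly and cocompactly on a $CAT(0)$ square complex $X$, and
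let $H$ be a subgroup of $G$. If $H$ has no free subgroup of rank two, then $H$
is virtually free abelian of finite rank.
\end{Th}

The proof needs no boundary, no invariant subcomplex, no induction on dimension
and no reduction to finitely generated $H$. With one constant changed it gives
the full theorem of Sageev and Wise (Remark \ref{higher}).

Call a halfspace \emph{thin} if it does not have three pairwise disjoint
$H$-translates. The absence of free subgroups is used just once, through the
following observation.

\medskip
\noindent{\bf Proposition \ref{criterion}.}
\emph{If $H$ has no free subgroup of rank two, then for every halfspace $A$,
either $A$ or its complement is thin.}
\medskip

When $g\in H$ maps a thin halfspace $A$ properly into itself, the halfspaces
that contain some $g^nA$ form a set which we call a \emph{tail}. The group $H$
permutes the tails, and Ramsey's theorem shows there are very few of them.

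\medskip
\noindent{\bf Proposition \ref{five}.}
\emph{There are at most five tails.}
\medskip

A subgroup of finite index therefore preserves every tail. Counting halfspaces
with signs gives one homomorphism to $\Z$ for each tail, and the common kernel of
these homomorphisms turns out to be finite.

Several ingredients come from earlier work. Lemma \ref{fixed} is due to Sageev
(\cite{S}). Skewering, and ping-pong on four disjoint halfspaces, are taken from
\cite{CS}; a variant with three flippable hyperplanes is in \cite{G}. A. Kar and
Sageev (\cite{KS}) used $R(3,3)=6$ to find three disjoint translates of a
hyperplane in a square complex. Tails are close to the minimal unidirectional
boundary sets of M. Hagen (\cite{H}), and our homomorphisms are the transfer
characters of \cite{C}. What is new, as far as we know, is the use of thin
halfspaces to produce a finite $H$-set directly; this is what replaces the
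structure theory.

Section \ref{pre} contains the facts we need about halfspaces. Proposition
\ref{criterion} is proved in Section \ref{free} and Proposition \ref{five} in
Section \ref{tails}. In Section \ref{end} we construct the homomorphisms and
deduce Theorem \ref{main}.

\section{Preliminaries}\label{pre}

From now on $X$ is a $CAT(0)$ square complex, $o$ is a fixed vertex of $X$, and
$H$ is a group acting on $X$. The action is arbitrary until Section
\ref{proof}. The symbol $\subset$ allows equality.

\subsection{Halfspaces}

Each hyperplane of $X$ divides the vertex set into two nonempty parts, called
\emph{halfspaces}. We write $A^*$ for the complement of a halfspace $A$ in the
vertex set. Two halfspaces $A$, $B$ are \emph{nested} if $A\subset B$ or
$B\subset A$. They \emph{cross} if $A\cap B$, $A\cap B^*$, $A^*\cap B$ and
$A^*\cap B^*$ are all nonempty. We quote three standard facts; see
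\cite[Section 4]{S} for the first two and \cite[Corollary II.2.8]{BH} for the
third.
\begin{itemize}
\item[(F1)] For vertices $x$ and $y$, the number of halfspaces that contain $y$
and miss $x$ is the distance $d(x,y)$ in the $1$-skeleton. In particular it is
finite.
\item[(F2)] No three halfspaces cross pairwise.
\item[(F3)] A group acting on $X$ with a bounded orbit fixes a point of $X$.
\end{itemize}

\begin{Le}\label{six}
If six halfspaces all miss a common vertex, then two of them are nested or three
of them are pairwise disjoint.
\end{Le}

\begin{proof}
Suppose no two are nested. For any two of them, $A$ and $B$, the sets
$A\cap B^*$, $A^*\cap B$ and $A^*\cap B^*$ are then nonempty, so $A$ and $B$
either are disjoint or cross. Since $R(3,3)=6$, three of the halfspaces are
pairwise disjoint or cross pairwise. The second case is excluded by (F2).
\end{proof}

\subsection{Skewering Isometries}

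We say $g\in H$ \emph{skewers} the halfspace $A$ if $gA\subsetneq A$. In that
case $g^{-1}$ skewers $A^*$, and every positive power of $g$ skewers every
$g^nA$.

\begin{Le}\label{attract}
Suppose $g$ skewers $A$, and let $x$ be a vertex. Then $g^{-n}x\notin A$ and
$g^nx\in A$ for all large $n$. In particular $x\notin g^nA$ for all large $n$.
\end{Le}

\begin{proof}
The halfspaces $g^nA$, $n\ge 0$, are distinct and miss any given vertex of
$A^*$. By (F1) only finitely many of them contain $x$, so $g^{-n}x\notin A$ for
large $n$. The same statement for $g^{-1}$ and $A^*$ gives $g^nx\in A$ for large
$n$.
\end{proof}

\begin{Le}\label{fixed}
Let $L<H$ be finitely generated. If no element of $L$ skewers a halfspace, then
$L$ fixes a point of $X$.
\end{Le}

\begin{proof}
Let $S$ be a finite symmetric generating set of $L$. Let $\mathcal B$ be the
finite set of halfspaces that miss $o$ and contain $so$ for some $s\in S$.
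Suppose a halfspace $B$ misses $o$ and contains $go$, where $g\in L$. A word for
$g$ in $S$ has consecutive prefixes $p$ and $ps$ with $po\notin B$ and
$pso\in B$, and so $B\in p\mathcal B$.

Hence if $d(o,go)>5|\mathcal B|$, then by (F1) some $L$-orbit contains six
distinct halfspaces that miss $o$ and contain $go$. No two of these are disjoint,
so two are nested by Lemma \ref{six}, and an element of $L$ skewers the larger
one. This contradiction shows that $Lo$ is bounded, and (F3) applies.
\end{proof}

\section{Free Subgroups}\label{free}

Here we prove the one criterion for free subgroups that we need. The Ping-Pong
Lemma (see \cite[Section II.B]{dlH}) says that two permutations $s_1$, $s_2$ of a
set generate a free group of rank two whenever there are disjoint nonempty
subsets $Y_1$, $Y_2$ with $s_i^nY_j\subset Y_i$ for $i\ne j$ and all $n\ne 0$.

\begin{Def}
A halfspace $A$ is \emph{thin} if no three of the halfspaces $hA$, $h\in H$, are
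pairwise disjoint.
\end{Def}

Notice that every $H$-translate of a thin halfspace is thin.

\begin{Prop}\label{criterion}
If $H$ has no free subgroup of rank two, then for every halfspace $A$, either $A$
or $A^*$ is thin.
\end{Prop}

\begin{proof}
Suppose neither is thin. After translating the two triples, we find
$a_1,a_2,b_1,b_2\in H$ such that $A$, $a_1A$, $a_2A$ are pairwise disjoint and
$A^*$, $b_1A^*$, $b_2A^*$ are pairwise disjoint. Set $P_i=a_iA\subset A^*$ and
$Q_i=b_iA^*\subset A$. Then $P_1$, $P_2$, $Q_1$, $Q_2$ are pairwise disjoint. The
element $s_i=a_ib_i^{-1}$ satisfies
$$s_i(Q_i^*)=P_i\subset Q_i^*,\qquad s_i^{-1}(P_i^*)=Q_i\subset P_i^*.$$
So every nonzero power of $s_i$ maps the complement of $Y_i=P_i\cup Q_i$ into
$Y_i$. By the Ping-Pong Lemma $\langle s_1,s_2\rangle$ is free of rank two.
\end{proof}

\section{Tails}\label{tails}

In this section we attach a finite $H$-set to the action.

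\begin{Def}
If $g\in H$ skewers a thin halfspace $A$, the \emph{tail} $T(g,A)$ is the set of
all halfspaces that contain $g^nA$ for some $n\ge 0$. The set of all tails is
denoted by $\T$.
\end{Def}

We have $hT(g,A)=T(hgh^{-1},hA)$ for $h\in H$, so $H$ acts on $\T$. The sequence
$g^nA$ is decreasing, so $g$ preserves $T(g,A)$. A halfspace that contains a
member of a tail is itself a member of that tail.

\begin{Le}\label{three}
Suppose $g\in H$ skewers $A$, and $B$, $C$ are thin halfspaces. Then $A$, $B$,
$C$ are not pairwise disjoint.
\end{Le}

\begin{proof}
Suppose they are. For $n\ge 0$ the halfspace $g^{-n}B$ is disjoint from
$g^{-n}A\supset A$. Thus Lemma \ref{six} applies to
$B,g^{-1}B,\dots,g^{-5}B$. As $B$ is thin, two of these are nested, that is,
$g^kB\subset B$ for some $k\ne 0$.

No $m>0$ satisfies $g^mB\subset B$: otherwise, for $x\in B$ and large $n$, Lemma
\ref{attract} would give $g^{mn}x\in A\cap B$. It follows that $k<0$ and that
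$g^kB\ne B$. So $g^{-p}$ skewers $B$ for some $p>0$. Likewise $g^{-q}$ skewers
$C$ for some $q>0$. Then $g^{-pq}$ skewers both, and by Lemma \ref{attract} we
have $g^{-pqn}o\in B\cap C$ for large $n$. This is a contradiction.
\end{proof}

\begin{Prop}\label{five}
There are at most five tails.
\end{Prop}

\begin{proof}
Suppose $T_i=T(g_i,A_i)$, $1\le i\le 6$, are distinct tails. Inclusion is a
partial order, so we may number them so that $T_i\not\subset T_j$ whenever $i<j$.
We choose $B_1,\dots,B_6$ in turn, taking $B_i=g_i^nA_i$ with $n$ so large that
\begin{itemize}
\item[(i)] $B_i$ misses $o$ and contains none of $B_1,\dots,B_{i-1}$;
\item[(ii)] $B_i\notin T_j$ for all $j>i$.
\end{itemize}
Condition (i) holds for large $n$ because any given vertex is eventually outside
$g_i^nA_i$ (Lemma \ref{attract}). For (ii), pick $D\in T_i\setminus T_j$. For
large $n$ we have $g_i^nA_i\subset D$, and hence $g_i^nA_i\notin T_j$.

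Let $i<j$. Then $B_i\not\subset B_j$ by (i), and $B_j\not\subset B_i$ by (ii),
since $B_j\in T_j$. So no two of the $B_i$ are nested, and by Lemma \ref{six}
three of them are pairwise disjoint. But each $B_i$ is thin and is skewered by
$g_i$, which contradicts Lemma \ref{three}.
\end{proof}

\section{Groups Without Free Subgroups of Rank Two}\label{end}

It remains to turn tails into homomorphisms and to examine their common kernel.

\subsection{The Homomorphism of a Tail}

\begin{Le}\label{character}
For each tail $T$ there is a homomorphism $\varphi_T$ from the stabilizer of $T$
in $H$ to $\Z$ such that $\varphi_T(g)>0$ whenever $T=T(g,A)$.
\end{Le}

\begin{proof}
Let $\one_B$ denote the indicator function of $B$. For vertices $x$ and $y$ set
$$\delta(x,y)=\sum_{B\in T}\big(\one_B(y)-\one_B(x)\big).$$
By (F1) only finitely many terms are nonzero. We have
$\delta(x,z)=\delta(x,y)+\delta(y,z)$, and $\delta(hx,hy)=\delta(x,y)$ if $hT=T$.
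Therefore $\varphi_T(h)=\delta(o,ho)$ is a homomorphism on the stabilizer of $T$.

Let $T=T(g,A)$ and $B\in T$. Since $B$ contains a halfspace skewered by $g$,
Lemma \ref{attract} shows that for every vertex $x$ we have $g^nx\in B$ for all
large $n$. Taking $x\notin B$, we see that no positive power of $g$ preserves
$B$. So the halfspaces $g^{-n}B$, $n\in\Z$, are distinct, and their total
contribution to $\delta(o,go)$ is the telescoping sum
$$\sum_{n\in\Z}\big(\one_B(g^{n+1}o)-\one_B(g^no)\big)
=1-\lim_{n\to-\infty}\one_B(g^no).$$
Thus every $\langle g\rangle$-orbit in $T$ contributes $0$ or $1$. By Lemma
\ref{attract} the orbit of $A$ contributes $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Let $G$ and $H$ be as in the theorem, and suppose $H$ has no free subgroup of
rank two. Choose a compact set $D$ with $GD=X$. Every point stabilizer in $G$ is
conjugate into the set $\{g\in G: gD\cap D\ne\emptyset\}$, which is finite by
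properness. Let $c$ be its cardinality.

Let $H_0$ be the kernel of the action of $H$ on $\T$. By Proposition \ref{five},
$\T$ is finite and $H_0$ has finite index in $H$. Consider
$$\Phi=(\varphi_T)_{T\in\T}:H_0\to\Z^{\T},\qquad N=\ker\Phi.$$

We claim $N$ is finite. Suppose some $g\in N$ skewers a halfspace $A$. By
Proposition \ref{criterion}, after replacing $(g,A)$ with $(g^{-1},A^*)$ if
necessary, $A$ is thin. Then $T=T(g,A)$ is a tail and $\varphi_T(g)>0$ by Lemma
\ref{character}, contrary to $g\in N$. So no element of $N$ skewers a halfspace.
By Lemma \ref{fixed} every finitely generated subgroup of $N$ fixes a point, and
so has at most $c$ elements. Hence $m=|N|\le c$.

The rest is routine. The centralizer $K$ of $N$ in $H_0$ has finite index. Choose
$a_1,\dots,a_r\in K$ whose images form a basis of the free abelian group
$\Phi(K)$. Each commutator $[a_i,a_j]$ lies in $N\cap K$, which is central in
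$K$, so $[a_i^m,a_j]=[a_i,a_j]^m=1$. Thus $a_1^m,\dots,a_r^m$ commute, and $\Phi$
maps the group they generate isomorphically onto $m\Phi(K)\cong\Z^r$. As $N$ is
finite, this group has finite index in $K$, and therefore in $H$. \qed

\begin{remark}\label{higher}
The dimension of $X$ entered only through (F2), in Lemma \ref{six}. In a $CAT(0)$
cube complex of finite dimension $e$, (F1) and (F3) still hold and no $e+1$
halfspaces cross pairwise. So the proof applies to such a complex once $6$ is
replaced everywhere by the Ramsey number $R=R(3,e+1)$, and $5$ by $R-1$. Moreover,
properness and cocompactness served only to bound the orders of point
stabilizers. We thus recover the theorem of \cite{SW}: if a group acts properly
on a finite-dimensional $CAT(0)$ cube complex and its finite subgroups have
bounded order, then it has a free subgroup of rank two or is virtually free
abelian of finite rank.
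\end{remark}

\begin{thebibliography}{BSw}

\bibitem[BSw]{BSw} W. Ballmann, J. \'Swi\c{a}tkowski, \emph{On groups acting on
nonpositively curved cubical complexes}, Enseign. Math. 45 (1999), 51--81.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric Spaces of Non-Positive
Curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[C]{C} P.-E. Caprace, \emph{Boundary stabilisers in $CAT(0)$ cube
complexes}, Appendix B to I. Chatterji, T. Fern\'os, A. Iozzi, \emph{The median
class and superrigidity of actions on $CAT(0)$ cube complexes}, J. Topol. 9
(2016), 349--400.

\bibitem[CS]{CS} P.-E. Caprace, M. Sageev, \emph{Rank rigidity for $CAT(0)$ cube
complexes}, Geom. Funct. Anal. 21 (2011), 851--891.

\bibitem[DS]{DS} M. Dunwoody, E. Swenson, \emph{The algebraic torus theorem},
Invent. Math. 140 (2000), 605--637.

\bibitem[F]{F} E. Fioravanti, \emph{The Tits alternative for finite rank median
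spaces}, Enseign. Math. 64 (2018), 89--126.

\bibitem[G]{G} A. Genevois, \emph{Why $CAT(0)$ cube complexes should be replaced
with median graphs}, arXiv:2309.02070.

\bibitem[H]{H} M. Hagen, \emph{The simplicial boundary of a $CAT(0)$ cube
complex}, Algebr. Geom. Topol. 13 (2013), 1299--1367; corrigendum, 18 (2018),
1251--1256.

\bibitem[dlH]{dlH} P. de la Harpe, \emph{Topics in Geometric Group Theory},
University of Chicago Press, 2000.

\bibitem[KS]{KS} A. Kar, M. Sageev, \emph{Uniform exponential growth for $CAT(0)$
square complexes}, Algebr. Geom. Topol. 19 (2019), 1229--1245.

\bibitem[S]{S} M. Sageev, \emph{Ends of group pairs and non-positively curved
cube complexes}, Proc. London Math. Soc. (3) 71 (1995), 585--617.

\bibitem[SW]{SW} M. Sageev, D. Wise, \emph{The Tits alternative for $CAT(0)$
cubical complexes}, Bull. London Math. Soc. 37 (2005), 706--710.

\bibitem[X]{X} X. Xie, \emph{Groups acting on $CAT(0)$ square complexes}, Geom.
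Dedicata 109 (2004), 59--88; arXiv:math/0303120.

\end{thebibliography}

\end{document}
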